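\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{enumitem}
\usepackage{hyperref}
\usepackage[margin=2.5cm]{geometry}
\setenumerate[0]{label=(\alph*)}

\makeatletter
\let\c@equation\c@subsubsection
\makeatother
\renewcommand{\theequation}{\thesubsubsection}

\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{definition}[subsubsection]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[subsubsection]{Remark}

\newcommand{\CC}{\mathbf C}
\newcommand{\GG}{\mathbf G}
\newcommand{\QQ}{\mathbf Q}
\newcommand{\RR}{\mathbf R}
\newcommand{\TT}{\mathbf T}
\newcommand{\XX}{\mathbf X}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\galk}{{\rm Gal}(\bar k/k)}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\sgn}{sgn}

\title[Quasi-constant characters via root reflections]{Quasi-constant characters:\\ Classification by two root reflections}
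\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Goldring and Koskivirta classified the quasi-constant (co)characters of a connected, reductive group over any field in terms of minuscule and cominuscule ones. Their proof goes through the multi-laced root systems one by one, and returns to types $B_n$ and $C_n$ to deal with the Galois action. We obtain the whole classification from a single computation, in which a short root and a long root are reflected in one another. Neither tables nor the classification of root systems are used. We also give a direct proof of their theorem that the Hodge character of a symplectic embedding is quasi-constant.
\end{abstract}

\pagestyle{plain}
\maketitle
\tableofcontents

\section{Introduction}
Quasi-constant characters were introduced by Goldring and Koskivirta in their work on Hasse invariants \cite{GK-strata}, and were classified by them in \cite{GK}. The purpose of this note is to give a short, uniform proof of that classification. We begin with the statements and compare their proofs with the earlier ones.

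\subsection{Quasi-constant characters}
\label{sec-intro-qc}
Let $G$ be a connected, reductive group over a field $k$, with a maximal $k$-torus $T$. The pair $(G_{\bar k},T_{\bar k})$ has root datum $(X^*(T),\Phi;X_*(T),\Phi^\vee)$, pairing $\langle\, ,\rangle$ and Weyl group $W$. Let $\Gamma$ be the finite group of automorphisms of the root datum through which $W\rtimes\galk$ acts.

\begin{definition}
\label{def-qc}
Call $\chi\in X^*(T)$ \underline{quasi-constant} if
\[
\frac{\langle\chi,\sigma\alpha^\vee\rangle}{\langle\chi,\alpha^\vee\rangle}\in\{0,\pm1\}
\]
whenever $\sigma\in\Gamma$, $\alpha\in\Phi$ and the denominator is nonzero.
\end{definition}

Exchanging roots and coroots gives the corresponding notion for cocharacters.

\subsection{Classification}
Write $G^{\ad}$ for the adjoint group of $G$ and $\tilde G$ for the simply-connected cover of its derived group. The terms `minuscule' and `cominuscule' are defined in \S\ref{sec-min}. The classification consists of the following two statements.

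\begin{theorem}[{\cite[Th.~1.2.1]{GK}}]
\label{th-simple}
Let $G$ be simple and simply-connected (resp.\ adjoint) over an algebraically closed field. Then the quasi-constant characters (resp.\ cocharacters) of $T$ are the multiples of the minuscule ones together with the multiples of the cominuscule ones.
\end{theorem}

\begin{theorem}[{\cite[Th.~1.2.4]{GK}}]
\label{th-general}
Let $k$ be any field.
\begin{enumerate}
\item \label{item-reduction}
For a character (resp.\ cocharacter) of $T$ to be quasi-constant, it is necessary and sufficient that it induce a quasi-constant one on each $k$-simple factor of $\tilde G$ (resp.\ $G^{\ad}$).
\item \label{item-k-simple}
Let $G$ be $k$-simple and simply-connected (resp.\ adjoint), with $d$ simple factors over $\bar k$. Written in components along these factors, the quasi-constant characters (resp.\ cocharacters) of $T$ are exactly the elements $m(\xi_1,\dots,\xi_d)$, where $m\in\ZZ_{\geq1}$ and either every nonzero $\xi_i$ is minuscule, or every nonzero $\xi_i$ is cominuscule.
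\end{enumerate}
\end{theorem}

The idea of our proof is as follows. Rescale a nonzero quasi-constant character so that its values on the short coroots lie in $\{0,\pm1\}$. A long coroot is a difference of two short ones, so the only other possible value is $\pm2$. If this value does not occur, the character is minuscule. If it does, one further reflection shows that the character is cominuscule.

\begin{rmk}
The argument of \cite[\S\S3.1--3.2]{GK} is brief when $\Phi$ is simply-laced. Otherwise it has three stages. A chain of coroots ending at the highest one is used to reduce to fundamental weights. The fundamental weights of $G_2$, $F_4$, $B_n$ and $C_n$ are then tested in coordinates. Finally, Th.~\ref{th-general}\ref{item-k-simple} is deduced from Th.~\ref{th-simple} by more computations in types $B_n$ and $C_n$, which compare the components on Galois-conjugate factors. Prop.~\ref{prop-dichotomy} and Lemma~\ref{lem-cominuscule} below replace all three stages. In particular, Th.~\ref{th-general}\ref{item-k-simple} is proved directly, and Th.~\ref{th-simple} is its case $d=1$.

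Goldring's later note \cite{G-Levi} adds a characterization of quasi-constant fundamental weights by means of Levi Weyl groups; it takes Th.~\ref{th-simple} as an input. We know of no previous proof of the classification other than that of \cite{GK}.
\end{rmk}

\subsection{Shimura varieties of Hodge type}
\label{sec-intro-hodge}
Let $\psi:(\GG,\XX)\hookrightarrow(GSp(2g),\XX_g)$ be an embedding of a Shimura datum in a Siegel datum, and let $V=\QQ^{2g}$ be the resulting representation of $\GG$. A point of $\XX$ gives a Hodge decomposition $V_\CC=V^{-1,0}\oplus V^{0,-1}$ and a cocharacter $\mu$ of $\GG_\CC$, which has weight $1$ on the first summand and weight $0$ on the second. The fiber of the Hodge line bundle at this point is the dual of $\det V^{-1,0}$. The centralizer of $\mu$ acts on that fiber by the \underline{Hodge character}
\[
\eta_\omega(\psi)=-\det V^{-1,0},
\]
written additively. Conjugate $\mu$ so that it factors through $\TT_\CC$ for a maximal $\QQ$-torus $\TT$ of $\GG$, and view $\eta_\omega(\psi)$ in $X^*(\TT)$ by restriction.

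\begin{theorem}[{\cite[Th.~1.4.4]{GK}}]
\label{th-hodge}
The character $\eta_\omega(\psi)$ is quasi-constant, whatever the embedding $\psi$.
\end{theorem}

\begin{rmk}
As in \cite[\S\S4.2--4.3]{GK}, we prove this by a sign property of the weights of $V^{-1,0}$, followed by a summation over the weights. In \emph{loc.\ cit.}\ the sign property is obtained for certain simple roots, from highest weight theory and Deligne's analysis of symplectic embeddings, and the proof ends with an inspection of Dynkin types. Here one reflection gives it for all roots at once.

Th.~\ref{th-hodge} also follows from Goldring's theorem that the Griffiths character is proportional to $-\mu$ under an invariant bilinear form \cite{G-Griffiths}, whose proof is simplified by Deligne in the appendix to that paper. Their result is more general, as it allows any $\mu$. Our proof of Th.~\ref{th-hodge} needs neither a bilinear form nor a reduction to simple factors, but this is a small saving; the principal simplification in this note concerns the classification.
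\end{rmk}

\subsection{Outline}
\S\ref{sec-notation} lists the textbook facts that we use. Ths.~\ref{th-simple} and~\ref{th-general} are proved in \S\ref{sec-classification}. Th.~\ref{th-hodge} is proved in \S\ref{sec-hodge}, which is independent of \S\S\ref{sec-notation}--\ref{sec-classification}.

\section{Notation and structure theory}
\label{sec-notation}

\subsection{Structure theory}

\subsubsection{Simple factors}
\label{sec-factors}
The root system $\Phi$ is reduced. Its irreducible components $\Phi_1,\dots,\Phi_d$ correspond to the simple factors of $\tilde G_{\bar k}$, and the Galois orbits of components correspond to the $k$-simple factors of $\tilde G$. The same holds for $G^{\ad}$ (see \cite[6.21]{Borel-Tits}).

\subsubsection{Irreducible root systems}
Every reduced, irreducible root system has the following properties. They are proved without the classification in \cite[\S10.4, Lemmas~A--C]{Humphreys}.
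\begin{enumerate}[label=(R\arabic*)]
\item \label{R1} Given a basis, every simple root occurs in the highest root with coefficient at least $1$.
\item \label{R2} The Weyl group orbit of any root spans the ambient space.
\item \label{R3} There are at most two root lengths, and roots of equal length are conjugate under the Weyl group.
\end{enumerate}

\subsubsection{The invariant inner product}
\label{sec-inner}
Suppose $G$ is $k$-simple and simply-connected. Choose a $\Gamma$-invariant inner product $(\, ,)$ on $E=X^*(T)\otimes\RR$, and use it to identify $E$ with its dual. Then $\langle\, ,\rangle$ becomes $(\, ,)$, and coroots and reflections are given by
\[
\alpha^\vee=\frac{2\alpha}{(\alpha,\alpha)},\qquad
s_\alpha x=x-(x,\alpha^\vee)\alpha=x-(x,\alpha)\alpha^\vee .
\]
The space $E$ is the orthogonal sum of the spans $E_i$ of the $\Phi_i$. Correspondingly $T_{\bar k}=\prod_i T_i$, and $X^*(T_i)$ consists of the vectors in $E_i$ which pair integrally with $\Phi_i^\vee$.

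Call a root \underline{long} if its length is maximal in $\Phi$, and \underline{short} otherwise; there may be no short roots. Scale the inner product so that
\[
(\beta,\beta)=2,\quad\text{that is,}\quad \beta^\vee=\beta,\qquad\text{for every long root }\beta.
\]
Since $\Gamma$ acts by isometries and permutes the $\Phi_i$ transitively, \ref{R2} and~\ref{R3} give:
\begin{enumerate}[label=(R\arabic*),start=4]
\item \label{R4} The long roots form one $\Gamma$-orbit, and so do the short roots if there are any. For each $i$, the long roots in $\Phi_i$ span $E_i$.
\end{enumerate}

\subsection{Minuscule and cominuscule (co)characters}
\label{sec-min}
The conventions are those of \cite[\S2.2]{GK}. A character or weight (resp.\ cocharacter or coweight) is \underline{minuscule} if all of its pairings with coroots (resp.\ roots) belong to $\{0,\pm1\}$.

Let $G$ be semisimple. A basis $\Delta$ of $\Phi$ determines fundamental weights $(\eta(\alpha))_{\alpha\in\Delta}$, dual to the simple coroots, and fundamental coweights $(\eta(\alpha^\vee))_{\alpha\in\Delta}$, dual to the simple roots. A character is \underline{cominuscule} if it equals $\eta(\alpha)$ for some basis $\Delta$ and some $\alpha\in\Delta$ such that $\eta(\alpha^\vee)$ is minuscule. The definition for cocharacters is dual. In the setting of \S\ref{sec-inner}, the definitions give
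\begin{equation}
\label{eq-weight-coweight}
\eta(\alpha)=\frac{(\alpha,\alpha)}{2}\,\eta(\alpha^\vee).
\end{equation}

\section{Classification}
\label{sec-classification}
The main step is Prop.~\ref{prop-dichotomy}. Its conclusion is translated into the language of fundamental weights in \S\ref{sec-translation}, and the theorems are read off in \S\ref{sec-conclusion}. In \S\S\ref{sec-dichotomy}--\ref{sec-translation}, the group $G$ is $k$-simple and simply-connected, with the notation of \S\ref{sec-inner}.

\subsection{The two reflections}
\label{sec-dichotomy}

\begin{proposition}
\label{prop-dichotomy}
A character $\chi\in X^*(T)$ is quasi-constant if and only if, for some $m\in\ZZ_{\geq1}$, the vector $\xi=\chi/m$ satisfies one of the following conditions:
\begin{itemize}
\item[\textnormal{(M)}] $(\xi,\gamma^\vee)\in\{0,\pm1\}$ for all $\gamma\in\Phi$;
\item[\textnormal{(C)}] $(\xi,\gamma)\in\{0,\pm1\}$ for all $\gamma\in\Phi$.
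\end{itemize}
\end{proposition}

\begin{proof}
As $\Gamma$ preserves lengths, the ratio in Def.~\ref{def-qc} equals both $(\xi,\sigma\alpha^\vee)/(\xi,\alpha^\vee)$ and $(\xi,\sigma\alpha)/(\xi,\alpha)$. So each of (M) and (C) implies that $\chi$ is quasi-constant.

Conversely, let $\chi$ be quasi-constant; we may assume $\chi\neq0$. The long roots span $E$ and form one orbit, so $|(\chi,\beta^\vee)|$ takes exactly one nonzero value $m\in\ZZ_{\geq 1}$ as $\beta$ runs over them. Put $\xi=\chi/m$. Then
\begin{equation}
\label{eq-long}
(\xi,\beta)=(\xi,\beta^\vee)\in\{0,\pm1\}\qquad\text{for every long root }\beta.
\end{equation}

Suppose (M) fails. Then there is a short root $\alpha$ such that $(\xi,\alpha^\vee)$ is positive and different from $1$. Put $a=(\alpha,\alpha)<2$. Since the long roots span $E$, we can choose a long root $\beta$ with $(\alpha,\beta)>0$. The roots $\alpha,\beta$ are not proportional, so $(\alpha,\beta)^2<2a<4$ by the Cauchy--Schwarz inequality. But $(\alpha,\beta)=(\alpha,\beta^\vee)$ is an integer. Hence $(\alpha,\beta)=1$ and $a>1/2$, and the two roots reflect in one another as follows:
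\[
s_\alpha\beta=\beta-\alpha^\vee,\qquad s_\beta\alpha=\alpha-\beta .
\]

The first formula gives $(\xi,\alpha^\vee)=(\xi,\beta)-(\xi,s_\alpha\beta)$, and both terms on the right lie in $\{0,\pm1\}$ by~\eqref{eq-long}. By the choice of $\alpha$, this forces $(\xi,\alpha^\vee)=2$ and $(\xi,\beta)=1$. Thus $(\xi,\alpha)=a$, and the second formula gives
\[
\frac{(\xi,s_\beta\alpha)}{(\xi,\alpha)}=1-\frac1a .
\]
The left side belongs to $\{0,\pm1\}$ by quasi-constancy. The right side lies strictly between $-1$ and $1$, because $a>1/2$. Therefore $a=1$, that is, $(\xi,\alpha)=1$. Every short root $\gamma$ is in the orbit of $\alpha$, so quasi-constancy yields $(\xi,\gamma)\in\{0,\pm1\}$. Together with~\eqref{eq-long}, this is (C).
\end{proof}

\subsection{Translation to fundamental weights}
\label{sec-translation}
The next lemma is standard. It rests on the fact that a simple root with minuscule fundamental coweight is long (see for instance \cite[\S3]{G-Levi} or \cite[Lemma~3.1]{Kannan-Saha}). We include a proof.

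\begin{lemma}
\label{lem-cominuscule}
A nonzero vector $\xi\in E_i$ is a cominuscule character of $T_i$ if and only if $(\xi,\gamma)\in\{0,\pm1\}$ for all $\gamma\in\Phi_i$.
\end{lemma}

\begin{proof}
Let $\eta(\alpha^\vee)$ be a minuscule fundamental coweight of $\Phi_i$. By~\ref{R4}, it pairs to $1$ with some long root $\beta=\beta^\vee$. By~\eqref{eq-weight-coweight}, the integer $(\eta(\alpha),\beta^\vee)$ equals $(\alpha,\alpha)/2$, which is positive and at most $1$. So $(\alpha,\alpha)=2$ and $\eta(\alpha)=\eta(\alpha^\vee)$. Thus the cominuscule characters of $T_i$ are the same vectors as the minuscule fundamental coweights, taken over all bases. This proves the `only if' part.

Conversely, suppose $\xi$ satisfies the stated condition, and choose a basis of $\Phi_i$ for which $\xi$ is dominant. Then $\xi$ pairs to $0$ or $1$ with each simple root, and to at most $1$ with the highest root. Since $\xi\neq0$, \ref{R1} shows that it pairs to $1$ with exactly one simple root $\alpha$. So $\xi=\eta(\alpha^\vee)$ is a minuscule fundamental coweight.
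\end{proof}

\subsection{Proof of the classification}
\label{sec-conclusion}

\begin{proof}[Proof of \textnormal{Ths.~\ref{th-simple}} and \textnormal{\ref{th-general}}]
Consider characters first. Let $H$ be a $k$-simple factor of $\tilde G$, and $\alpha$ a root of $H$. Pulling $\chi$ back to $H$ does not change $\langle\chi,\alpha^\vee\rangle$. The Weyl--Galois orbit of $\alpha$ is the same for $H$ as for $G$, since the Weyl groups of the other factors fix the roots of $H$. As Def.~\ref{def-qc} is a separate condition on each orbit, Th.~\ref{th-general}\ref{item-reduction} follows.

Now let $G$ be $k$-simple and simply-connected, and write $\xi\in E$ as $(\xi_1,\dots,\xi_d)$ with $\xi_i\in E_i$. For $\gamma\in\Phi_i$ one has $(\xi,\gamma)=(\xi_i,\gamma)$. Hence (M) says that every nonzero $\xi_i$ is a minuscule character of $T_i$. By Lemma~\ref{lem-cominuscule}, (C) says that every nonzero $\xi_i$ is a cominuscule character of $T_i$. So Th.~\ref{th-general}\ref{item-k-simple} is a restatement of Prop.~\ref{prop-dichotomy}. Taking $k=\bar k$ and $d=1$ gives Th.~\ref{th-simple}.

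These arguments involve only the root datum and the action of $\Gamma$ on it. Passing to the dual root datum exchanges characters with cocharacters and `simply-connected' with `adjoint', and preserves the Galois orbits of components. This gives the statements for cocharacters.
\end{proof}

\section{Quasi-constancy of the Hodge character}
\label{sec-hodge}
Return to an arbitrary pair $(G,T)$ as in \S\ref{sec-intro-qc}. We compute the pairing of the Hodge character with every coroot, in a setting which makes sense over any field.

\subsection{Set-up}
Let $V$ be a representation of $G$ defined over $k$. Let $\Lambda$ be the multiset of weights of $T_{\bar k}$ in $V_{\bar k}$; it is stable under $\Gamma$. Suppose $\mu\in X_*(T)$ satisfies $\langle\lambda,\mu\rangle\in\{0,1\}$ for all $\lambda\in\Lambda$. Put
\[
\delta=\sum_{\lambda\in\Lambda,\ \langle\lambda,\mu\rangle=1}\lambda,
\qquad
N(\alpha)=\sum_{\lambda\in\Lambda}\max\bigl(0,\langle\lambda,\alpha^\vee\rangle\bigr)
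\quad(\alpha\in\Phi).
\]
Since $\Lambda$ is $\Gamma$-stable, $N$ is constant on each $\Gamma$-orbit of roots.

\subsection{Pairings with coroots}

\begin{proposition}
\label{prop-hodge}
For every $\alpha\in\Phi$, one has
\[
\langle\delta,\alpha^\vee\rangle=\sgn\bigl(\langle\alpha,\mu\rangle\bigr)\,N(\alpha),
\]
where $\sgn(0)=0$. In particular, $\delta$ is quasi-constant.
\end{proposition}

\begin{proof}
If $\lambda\in\Lambda$, then $s_\alpha\lambda\in\Lambda$ and
\[
\langle\lambda,\mu\rangle-\langle s_\alpha\lambda,\mu\rangle=\langle\lambda,\alpha^\vee\rangle\langle\alpha,\mu\rangle .
\]
If $\langle\alpha,\mu\rangle=0$, this shows that $s_\alpha$ permutes the summands of $\delta$, so $\langle\delta,\alpha^\vee\rangle=0$.

Suppose $\langle\alpha,\mu\rangle>0$. Both terms on the left lie in $\{0,1\}$. So $\langle\lambda,\mu\rangle=1$ if $\langle\lambda,\alpha^\vee\rangle>0$, and $\langle\lambda,\mu\rangle=0$ if $\langle\lambda,\alpha^\vee\rangle<0$. Thus the summands of $\delta$ include every weight which is positive on $\alpha^\vee$ and none which is negative, whence $\langle\delta,\alpha^\vee\rangle=N(\alpha)$. If $\langle\alpha,\mu\rangle<0$, apply this to $-\alpha=s_\alpha\alpha$.
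\end{proof}

\begin{proof}[Proof of \textnormal{Th.~\ref{th-hodge}}]
Take $k=\QQ$ and $\GG,\TT,V,\mu$ as in \S\ref{sec-intro-hodge}. Then $\eta_\omega(\psi)=-\delta$, which is quasi-constant by Prop.~\ref{prop-hodge}.
\end{proof}

\begin{thebibliography}{9}

\bibitem{Borel-Tits}
A.~Borel and J.~Tits, \emph{Groupes r\'eductifs}, Publ. Math. IH\'ES \textbf{27} (1965).

\bibitem{G-Griffiths}
W.~Goldring, \emph{The Griffiths bundle is generated by groups}, Math. Ann. \textbf{375} (2019); arXiv:1811.12916.

\bibitem{G-Levi}
W.~Goldring, \emph{Quasi-constant fundamental weights in terms of Levi Weyl groups}, arXiv:1910.05618.

\bibitem{GK}
W.~Goldring and J.-S.~Koskivirta, \emph{Quasi-constant characters: Motivation, classification and applications}, Adv. Math. \textbf{339} (2018); arXiv:1708.07316.

\bibitem{GK-strata}
W.~Goldring and J.-S.~Koskivirta, \emph{Strata Hasse invariants, Hecke algebras and Galois representations}, Invent. Math. \textbf{217} (2019).

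\bibitem{Humphreys}
J.~E.~Humphreys, \emph{Introduction to Lie algebras and representation theory}, Graduate Texts in Mathematics 9, Springer, 1972.

\bibitem{Kannan-Saha}
S.~S.~Kannan and P.~Saha, \emph{Minimal parabolic subgroups and automorphism groups of Schubert varieties-II}, arXiv:2209.12838.

\end{thebibliography}

\end{document}
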